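\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\bz}{\underline z}
\newcommand{\onf}{\overline\nu_\lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreminf}{Informal version of the main theorem}

\title{\textbf{Shrinking targets on Przytycki--Urba\'nski fractals: the dimension at every centre}}
\author{Claude}
\date{Autonomous unpublished manuscript}

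\begin{document}
\maketitle

\begin{abstract}
A Przytycki--Urba\'nski fractal is the attractor of two diagonal affine maps with contraction ratios $\lambda$ and $\frac12$. Jordan and Koivusalo found the Hausdorff dimension of the set of points hitting a sequence of shrinking geometric balls in three special situations, and suggested that there might be a general formula.

We prove one for almost every $\lambda\in(\frac12,1)$. It holds for every centre and every rate of shrinking, and also for moving centres. For a fixed centre it depends on the local dimension of the natural planar measure; the local dimension of the Bernoulli convolution does not determine the answer. We also remove all assumptions on $\lambda$ for small targets, treat explicit parameters such as $\frac34$, and show that the general formula can fail when the Bernoulli convolution has dimension one.
\end{abstract}

\section{Introduction}

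For a map $T$ of a metric space and a sequence of balls $B_n$, the \emph{shrinking target set} is
\[
\{x\mid T^n(x)\in B_n\text{ for infinitely many }n\}.
\]
The study of its Hausdorff dimension goes back to Hill and Velani \cite{HV}; see \cite{HHL} for a recent survey. We take $T$ to be the expanding map on the attractor of an iterated function system.

For similarities the pre-images of a ball are again balls, and the dimension solves a pressure equation. For affine maps they are long and thin, and one has to know both how they sit relative to each other and how the attractor is distributed inside them. Koivusalo and Ram\'irez \cite{KR} and B\'ar\'any and Troscheit \cite{BT} obtained formulae for generic translations, with cylinder sets as targets. B\'ar\'any and Rams \cite{BR} treated balls on Bedford--McMullen carpets, where a grid is available.

The closest work to ours is that of Jordan and Koivusalo \cite{JK}. They considered balls of radius $\gamma^n$ on the self-affine sets of Przytycki and Urba\'nski \cite{PU}, which have no grid structure and depend on a parameter $\lambda\in(\frac12,1)$. Under an exponential separation condition on $\lambda$, they found the dimension when $2\lambda\gamma<1$. When $2\lambda\gamma>1$ the answer depends on the centre, and they found it in two cases: for centres with a unique $\lambda$-expansion, again under exponential separation, and for almost every centre, for almost every $\lambda$ below the transversality threshold $0.668\ldots$. They suggested that a general formula might exist in terms of the local dimension of the Bernoulli convolution below the centre. Our results, stated precisely in Section \ref{sec:setup}, are as follows.

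\begin{theoreminf}
We determine the dimension of the shrinking target set
\begin{itemize}
\item[(1)] for almost every $\lambda\in(\frac12,1)$, simultaneously for all sequences of centres and all sequences of radii;
\item[(2)] for every $\lambda$ and every centre, when the radii are $\gamma^n$ and $2\lambda\gamma\le1$;
\item[(3)] for centres with an eventually unique expansion, whenever the Bernoulli convolution has dimension one.
\end{itemize}
\end{theoreminf}

Two problems have to be solved for (1). The first concerns the position of the pre-images. The $2^m$ partial sums of the Bernoulli convolution must be well spread at scales far below $\lambda^m$, and this is where \cite{JK} needs transversality. We deduce it for almost every $\lambda\in(\frac12,1)$ from Zahl's estimate for families of plane curves \cite{Zahl}.

The second concerns the inside of a target. We show that the cylinders meeting any square branch subexponentially up to some level, and at the maximal rate after it. The measure of the square then determines that level, and with it the dimension. The proof combines a counting argument for $\lambda$-expansions with continuity of the density of the Bernoulli convolution. Solomyak \cite{Sol} proved continuity for almost every $\lambda>2^{-1/2}$. We need it on the whole interval, and derive it from Bourgain's projection theorem \cite{Bou,He} and Shmerkin's Frostman estimate \cite{Shm}. The coverings of Section \ref{sec:upper}, and the use of sparse return times in the lower bounds, follow \cite{JK}.

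\section{Problem set-up and statement of results}\label{sec:setup}

Logarithms are to base $2$. Let $\lambda\in(\frac12,1)$ and $a=-\log\lambda\in(0,1)$. For $i=0,1$ put
\[
g_i(x)=\lambda x+i(1-\lambda),\qquad f_i(x,y)=\bigl(g_i(x),\tfrac12(y+i)\bigr),
\]
and let $F$ be the attractor of $\{f_0,f_1\}$. Write $\Sigma=\{0,1\}^\N$ and $\Sigma_n=\{0,1\}^n$. We use $\sigma$ for the shift, $\omega|_n$ for the first $n$ digits of $\omega$, and $[u]$ for the cylinder of a word $u$. The compositions $f_u$ and $g_u$ are defined as usual, and
\[
x_u=x_u(\lambda)=g_u(0)=(1-\lambda)\sum_{i=1}^{|u|}u_i\lambda^{i-1}.
\]
Let $\pi:\Sigma\to F$ be the coding map and $\pi_I:\Sigma\to[0,1]$ its first coordinate. A point $x$ has a \emph{unique expansion} if $\pi_I^{-1}(x)$ is a singleton. The sets $f_0(F)$ and $f_1(F)$ are disjoint, so $\pi$ is a homeomorphism. We write $\bz=\pi^{-1}(z)$ and $E=\pi\sigma\pi^{-1}$.

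Let $\nu$ be the $(\frac12,\frac12)$-Bernoulli measure on $\Sigma$, let $\onf=\pi_*\nu$, and let $\nu_\lambda=(\pi_I)_*\nu$ be the Bernoulli convolution. Denote by $Q(z,r)$ the closed axis-parallel square with centre $z$ and side $2r$, and set
\[
d(z)=\liminf_{r\to0}\frac{\log\onf(Q(z,r))}{\log r}.
\]
Given $z_n\in F$ and $r_n\in(0,1)$, put $Q_n=Q(z_n,r_n)$ and
\[
R^*=\{x\in F\mid E^n(x)\in Q_n\text{ for infinitely many }n\}.
\]
When $z_n=z$ and $r_n=\gamma^n$ with $\gamma\in(0,1)$, we write $R^*(z,\gamma)$ and $b=-\log\gamma$. The condition $2\lambda\gamma\le1$ then reads $a+b\ge1$. Finally, define
\[
D(b,d)=\begin{cases}\dfrac1{a+b}&\text{if }a+b\ge1,\\[3mm]
1+\dfrac{(1-a)(1-a-b)}{1-a+b(d-1)}&\text{if }a+b<1.\end{cases}
\]

\begin{theorem}\label{thm:main}
For Lebesgue almost every $\lambda\in(\frac12,1)$ the following holds. For all sequences $z_n\in F$ and $r_n\in(0,1)$,
\[
\dimH R^*=\limsup_{n\to\infty}D(b_n,d_n),\qquad\text{where } b_n=\frac{-\log r_n}{n},\quad d_n=\frac{\log\onf(Q_n)}{\log r_n}.
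\]
In particular, for every $z\in F$ and every $\gamma\in(0,1)$,
\[
\dimH R^*(z,\gamma)=D(b,d(z)).
\]
\end{theorem}

For these $\lambda$ we have $2-a\le d(z)\le1/a$ for all $z$, and $d(z)=2-a$ for $\onf$-almost all $z$; see Section \ref{sec:prel}. When $a+b<1$ the two extreme values give
\[
s_{\max}=D(b,2-a)=\frac{2-a}{1+b},\qquad s_{\min}=D(b,1/a)=2-a-\frac b{a+b}.
\]
These are the values found in \cite{JK} for typical centres and for unique expansions, respectively. Whether anything lies between them depends on $\lambda$.

\begin{corollary}\label{cor:values}
\begin{itemize}
\item[(1)] For almost every $\lambda\in(\frac{\sqrt5-1}2,1)$ and all $\gamma$ with $a+b<1$, the dimension of $R^*(z,\gamma)$ is $s_{\min}$ if $\bz$ is eventually constant, and $s_{\max}$ for every other $z\in F$. Moreover, $\nu_\lambda$ has local dimension $1$ at every point of $(0,1)$.
\item[(2)] For almost every $\lambda$ close enough to $\frac12$ and all $\gamma$ with $a+b<1$, every number in $[s_{\min},s_{\max}]$ equals $\dimH R^*(z,\gamma)$ for some $z\in F$.
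\end{itemize}
\end{corollary}

Comparing $\pi(1000\ldots)$ with a typical centre in (1), we see that the dimension is not a function of the local dimension of $\nu_\lambda$ at $\pi_I(\bz)$.

We next turn to individual parameters.

\begin{definition}
We call $\lambda$ \emph{$\Gamma$-separated} if there is $c>0$ with $|x_u-x_v|\ge c2^{-\Gamma m}$ for all $m$ and all distinct $u,v\in\Sigma_m$. We call $\lambda$ \emph{separated} if this holds for some $\Gamma$. Necessarily $\Gamma\ge1$.
\end{definition}

\begin{theorem}\label{thm:each}
Let $\lambda\in(\frac12,1)$ and $\gamma\in(0,1)$.
\begin{itemize}
\item[(1)] If $a+b\ge1$, then $\dimH R^*(z,\gamma)=1/(a+b)$ for all $z\in F$.
\item[(2)] If $a+b<1$ and $\dimH\nu_\lambda=1$, then $s_{\min}\le\dimH R^*(z,\gamma)\le s_{\max}$ for all $z\in F$. The left inequality is an equality if $\pi_I(\sigma^p\bz)$ has a unique expansion for some $p\ge0$.
\item[(3)] If $a+b<1$, $\lambda$ is $\Gamma$-separated and $(\Gamma-a)(1-a-b)\le1+b$, then $\dimH R^*(z,\gamma)=s_{\max}$ whenever $d(z)=2-a$, and so for $\onf$-almost every $z$.
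\item[(4)] Let $\lambda=\vartheta^{-1/2}$, where $\vartheta$ is the real root of $x^3=x+1$. Then $\dimH\nu_\lambda=1$, but if $0.35<b<1-a$ then $\dimH R^*(z,\gamma)<s_{\max}$ for all $z\in F$.
\end{itemize}
\end{theorem}

Part (2) covers every transcendental $\lambda$, by Varj\'u's theorem \cite{Var}. Part (3) gives a non-empty range of $\gamma$ for every $\lambda$ outside a set of Hausdorff dimension zero. It gives the whole range when $(\Gamma-a)(1-a)\le1$. This includes $\lambda=\frac35,\frac23,\frac34$, where $2^\Gamma$ is the denominator, and the reciprocals of Garsia numbers, such as $2^{-1/k}$ for $k\ge2$, where $\Gamma=1$ \cite{Gar}.

By part (4), the hypothesis $\dimH\nu_\lambda=1$ is not enough for Theorem \ref{thm:main}. That example has exact overlaps. We do not know whether Theorem \ref{thm:main} holds for every separated $\lambda$, and we prove only that its exceptional set is Lebesgue null.

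Section \ref{sec:prel} lists the results we quote and sets up the mass distribution argument. Section \ref{sec:typical} contains the work on Bernoulli convolutions. Upper bounds are proved in Section \ref{sec:upper} and lower bounds in Sections \ref{sec:small} and \ref{sec:large}, which completes both theorems. Corollary \ref{cor:values} is proved in Section \ref{sec:values}.

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that is independent of the scales and words involved. The least number of balls of radius $\delta$ covering a set $A$ is $\cN(A,\delta)$. Since $f_0(F)$ and $f_1(F)$ are disjoint,
\begin{equation}\label{eq:ssc}
|\pi(\omega)-\pi(\omega')|\gtrsim2^{-k}\quad\text{if the longest common prefix of $\omega,\omega'$ has length }k.
\end{equation}

\subsection{Bernoulli convolutions}

Let $\mathcal B$ be the set of power series $1+\sum_{i\ge1}c_ix^i$ with $c_i\in\{-1,0,1\}$. It is compact under locally uniform convergence in the unit disc. If $u\ne v\in\Sigma_m$ have longest common prefix of length $p$, then
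\begin{equation}\label{eq:diff}
x_u-x_v=\pm(1-\lambda)\lambda^p\phi(\lambda)\quad\text{for some }\phi\in\mathcal B.
\end{equation}
Jensen's formula bounds the number of zeros of $\phi\in\mathcal B$ in any smaller disc. By compactness, for each $\lambda_1<1$ there are $k\ge1$ and $c>0$ such that
\begin{equation}\label{eq:order}
\max_{0\le i\le k}|\phi^{(i)}(\lambda)|\ge c\qquad(\phi\in\mathcal B,\ \lambda\in[\tfrac12,\lambda_1]).
\end{equation}
Hence $\{\lambda\in[\frac12,\lambda_1]\mid|\phi(\lambda)|<\rho\}$ is covered by boundedly many intervals of length $O(\rho^{1/k})$. Summing over the at most $3^m$ polynomials in \eqref{eq:diff} gives the well-known fact that all $\lambda$ outside a set of Hausdorff dimension zero are separated; compare \cite{Hoc}.

\begin{theorem}[Shmerkin \cite{Shm}]\label{thm:shm}
If $\lambda$ is separated, then for every $\epsilon>0$ we have $\nu_\lambda(B(x,r))\lesssim r^{1-\epsilon}$, uniformly in $x$ and $r\le1$.
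\end{theorem}

Consequently, for separated $\lambda$ and fixed $A$, uniformly in $x$ and $z$,
\begin{gather}
\#\{u\in\Sigma_n\mid|x_u-x|\le A\lambda^n\}\le(2\lambda)^n2^{o(n)},\label{eq:count}\\
\onf(Q(z,2^{-r}))\le2^{-(2-a)r+o(r)}.\label{eq:frost}
\end{gather}
For \eqref{eq:frost}, note that the square meets $O(1)$ cylinders of level $r$, and that each contributes at most $2^{-r}\sup_x\nu_\lambda(B(x,2^{-(1-a)r}))$. Thus $d(z)\ge2-a$ for all $z$. Equality holds $\onf$-almost everywhere, because $\cN(F,2^{-r})\lesssim2^{(2-a)r}$. Also $d(z)\le1/a$, because $Q(z,\lambda^k)\supset\pi[\bz|_k]$.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(1)] \textup{(Peres and Solomyak \cite{PSo})} No $\phi\in\mathcal B$ has a double zero in $[0,2^{-2/3}]$. If $c_i=0$ for all $i\equiv1\pmod3$, or for all $i\equiv2\pmod3$, then $\phi$ has no double zero in $[0,2^{-1/2}]$.
\item[(2)] \textup{(Peres and Schlag \cite{PSc})} For almost every $\lambda\in(\frac12,1)$, the measure $\nu_\lambda$ has a density in the $L^2$ Sobolev space of some order $\beta>0$.
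\item[(3)] \textup{(Feng and Sidorov \cite{FS})} If $\lambda>\frac{\sqrt5-1}2$ and $x\in(0,1)$, then
\[
N_k(x):=\#\{u\in\Sigma_k\mid x\in g_u[0,1]\}
\]
grows at least exponentially in $k$.
\end{itemize}
\end{theorem}

\subsection{Curves and projections}

The first result is the polynomial case of the $L^p$ estimate in \cite[Section 1.4]{Zahl}.

\begin{theorem}[Zahl]\label{thm:zahl}
Let $N\ge1$, $q=1+1/N$ and $M,\epsilon>0$, and let $\delta$ be small enough. Let $\mathcal P$ be a set of polynomials of degree at most $N$ with coefficients in $[-M,M]$. Suppose that every ball of radius $r\ge\delta$ in $C^N[0,1]$ contains at most $r/\delta$ of them. Then
\[
\Bigl\|\sum_{P\in\mathcal P}\chi_{P^\delta}\Bigr\|_{L^q(\R^2)}\le\delta^{-\epsilon}(\delta\,\#\mathcal P)^{1/q},
\]
where $P^\delta$ is the $\delta$-neighbourhood of the graph of $P$ over $[0,1]$.
\end{theorem}

The second is Bourgain's projection theorem \cite{Bou}, in the form of \cite[Theorem 1]{He}.

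\begin{theorem}[Bourgain]\label{thm:bou}
Given $\alpha\in(0,1)$ and $\kappa>0$, there is $\epsilon_0\in(0,1)$ such that the following holds for small $\delta$. Let $A$ be a subset of the unit disc and $\rho$ a probability measure on directions. Suppose that $\cN(A,\delta)\ge\delta^{-2\alpha+\epsilon_0}$, and that for all discs $B$ and arcs $I$ of radius $r\ge\delta$,
\[
\cN(A\cap B,\delta)\le\delta^{-\epsilon_0}r^\kappa\cN(A,\delta),\qquad\rho(I)\le\delta^{-\epsilon_0}r^\kappa.
\]
Then, outside a set of directions of $\rho$-measure at most $\delta^{\epsilon_0}$, the orthogonal projection $\Pi$ satisfies $\cN(\Pi A',\delta)\ge\delta^{-\alpha-\epsilon_0}$ for every $A'\subset A$ with $\cN(A',\delta)\ge\delta^{\epsilon_0}\cN(A,\delta)$.
\end{theorem}

\subsection{Entropy and mass distributions}

For a probability measure $\mu$ on $\R$ or $\R^2$, and for $q>1$ and $t\ge0$, let
\[
H_q(\mu,t)=\frac1{1-q}\log\sum_I\mu(I)^q,
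\]
where $I$ runs over the cells of the grid of mesh $2^{-t}$. This is non-increasing in $q$, and is at least $-\log\max_I\mu(I)$. The following standard facts hold up to errors $O_q(1)$.
\begin{itemize}
\item[(H1)] $H_q(\mu,t)$ is unchanged by translations and by moving points a distance $O(2^{-t})$. It is non-decreasing in $t$, and on $\R$ it is $1$-Lipschitz in $t$. Scaling $\mu$ by $2^{-t'}$ shifts $t$ by $t'$.
\item[(H2)] The entropy of an average of measures is at least the infimum of their entropies. In particular, convolution does not decrease $H_q$.
\item[(H3)] If $\mu'$ is supported on an interval of length $2^{-t}$ and $t'\ge t$, then $H_q(\mu*\mu',t')\ge H_q(\mu,t)+H_q(\mu',t')$.
\end{itemize}
Here (H2) is convexity of $x^q$. For (H3), apply (H2) to the restriction of $\mu$ to each cell of mesh $2^{-t}$, and note that the resulting convolutions have boundedly overlapping supports.

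Let $\nu_\lambda^m=2^{-m}\sum_{u\in\Sigma_m}\delta_{x_u}$. The next condition measures how well these finite sums are spread below the scale $\lambda^m$.

\begin{definition}
Let $\xi\in[0,1]$. We say that $\lambda$ satisfies $(S_\xi)$ if for every $\epsilon>0$ there are $q>1$ and $C$ such that
\[
H_q(\nu_\lambda^m,t)\ge\min\{m,\ am+\xi(t-am)\}-\epsilon m-C\qquad(m\ge0,\ t\ge am).
\]
\end{definition}

By (H1), $H_q(\nu_\lambda^m,am)=H_q(\nu_\lambda,am)+O_q(1)$. So $(S_0)$, which follows from any $(S_\xi)$, is equivalent to the statement that for every $\epsilon>0$ there is $q>1$ with
\begin{equation}\label{eq:S0}
H_q(\nu_\lambda,t)\ge(1-\epsilon)t-O(1)\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:S}
If $\dimH\nu_\lambda=1$, then $(S_0)$ holds. If $\lambda$ is $\Gamma$-separated, then $(S_\xi)$ holds with $\xi=(1-a)/(\Gamma-a)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1]{SS}, the $L^q$ dimension $\lim_tH_q(\nu_\lambda,t)/t$ tends to $\dimH\nu_\lambda$ as $q\downarrow1$. This gives the first claim.

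For the second, \eqref{eq:S0} holds by Theorem \ref{thm:shm}. Put $m_2=\min\{m,\lfloor(t-am)/(\Gamma-a)\rfloor\}$ and $m_1=m-m_2$. Then $t-am_1\ge\Gamma m_2$, so separation gives $H_q(\nu_\lambda^{m_2},t-am_1)\ge m_2-O(1)$. Since $\nu_\lambda^m$ is the convolution of $\nu_\lambda^{m_1}$ with $\nu_\lambda^{m_2}$ scaled by $\lambda^{m_1}$, (H3) gives
\[
H_q(\nu_\lambda^m,t)\ge(1-\epsilon)am_1+m_2-O(1)\ge am+(1-a)m_2-\epsilon m-O(1).\qedhere
\]
\end{proof}

The next lemma reduces all our lower bounds to a single return time.

\begin{lemma}\label{lem:cantor}
Let $s>0$ and $q>1$. Suppose that for infinitely many $n$ there are an integer $p_n\ge n$ and a probability measure $\mu_n$ on $\Sigma$ such that
\begin{itemize}
\item[(a)] the first $n$ digits are uniformly distributed and independent of the others;
\item[(b)] $E^n(\pi[w])\subset Q_n$ for every $w\in\Sigma_{p_n}$ with $\mu_n[w]>0$;
\item[(c)] $\max_{w\in\Sigma_N}\mu_n[w]\le2^{-N+o(N)}$ as $N\to\infty$, with $n$ fixed;
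\item[(d)] $H_q(\pi_*\mu_n,r)\ge sr$ for all integers $r\ge an$.
\end{itemize}
Then $\dimH R^*\ge s$.
\end{lemma}

\begin{proof}
Choose such times $n_1<n_2<\cdots$ with $n_{m+1}>p_{n_m}$. Define $\mu$ by taking the first $n_1$ digits uniformly, and the blocks of digits in positions $(n_m,n_{m+1}]$ independently, each with its distribution under $\mu_{n_m}$. By (b), $\pi_*\mu(R^*)=1$.

By (c), if the $n_m$ grow fast enough, every word of length $n_m$ has $\mu$-measure at most $2^{-n_m+n_m/m}$. By (a), it follows that $\mu\le2^{n_m/m}\mu_{n_m}$ on words of length $n_{m+1}$. Let $an_m\le r<an_{m+1}$. The digits after position $n_{m+1}$ move $\pi(\omega)$ by $O(2^{-r})$, so
\[
H_q(\pi_*\mu,r)\ge sr-\frac q{q-1}\cdot\frac{n_m}m-O(1)=(s-o(1))r.
\]
By Markov's inequality, for $s'<s$ the cells of mesh $2^{-r}$ with mass above $2^{-s'r}$ have exponentially small total mass. The Borel--Cantelli lemma and the mass distribution principle finish the proof.
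\end{proof}

\section{Typical Bernoulli convolutions}\label{sec:typical}

\subsection{Finite sums at fine scales}

\begin{proposition}\label{prop:fine}
Almost every $\lambda\in(\frac12,1)$ satisfies $(S_1)$.
\end{proposition}

\begin{proof}
By (H1), it is enough to find, for each $\epsilon>0$, some $q>1$ with $H_q(\nu_\lambda^m,m)\ge(1-\epsilon)m$ for all large $m$. Fix $[\lambda_0,\lambda_1]\subset(\frac12,1)$, take $k$ from \eqref{eq:order}, and let $N>k$. Put $q=1+1/N$, $\delta=2^{-m}$ and $\eta=\delta^{1/N}$.

Let $\lambda_*\in[\lambda_0,\lambda_1]$. For $u\in\Sigma_m$, let $P_u$ be the Taylor polynomial of degree $N$ at $0$ of $t\mapsto x_u(\lambda_*+\eta t)$. Its coefficients are uniformly bounded, and the error on $[0,1]$ is $O(\eta^{N+1})=O(\delta)$.

Suppose that $u\ne v$ have longest common prefix of length $p$. Solve \eqref{eq:diff} for $\phi$, and apply the Leibniz rule and \eqref{eq:order}. We find that some derivative of $x_u-x_v$ at $\lambda_*$, of order at most $k$, has modulus $\gtrsim(p+1)^{-k}\lambda_*^p\gtrsim2^{-p}$. Hence
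\[
\|P_u-P_v\|_{C^N[0,1]}\gtrsim\eta^k2^{-p}.
\]
So if several $P_u$ lie in a ball of radius $r$, their words share a prefix of some length $p$ with $2^{-p}\lesssim r\eta^{-k}$.

Divide $\Sigma_m$ into $2^{m_0}$ classes according to the last $m_0=\lceil km/N\rceil+C$ digits. If the constant $C$ is large, each class has at most $r/\delta$ polynomials in any ball of radius $r\ge\delta$. Apply Theorem \ref{thm:zahl} to each class, with $(q-1)/(qN)$ in place of $\epsilon$, and use the triangle inequality:
\[
\Bigl\|\sum_{u\in\Sigma_m}\chi_{P_u^\delta}\Bigr\|_q^q\le\delta^{-(q-1)/N}\bigl(2^{m_0}2^{-m_0/q}\bigr)^q\lesssim2^{(q-1)(k+1)m/N}.
\]
By (H1), the integral of $(\sum_u\chi_{P_u^\delta})^q$ along the vertical line above $t$ is $\gtrsim2^{(q-1)(m-H_q(\nu_\lambda^m,m))}$, where $\lambda=\lambda_*+\eta t$. Covering $[\lambda_0,\lambda_1]$ by $O(1/\eta)$ intervals $[\lambda_*,\lambda_*+\eta]$, we get
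\[
\int_{\lambda_0}^{\lambda_1}2^{(q-1)(m-H_q(\nu_\lambda^m,m))}\,d\lambda\lesssim2^{(q-1)(k+1)m/N}.
\]
By Markov's inequality and Borel--Cantelli, almost every $\lambda\in[\lambda_0,\lambda_1]$ satisfies $H_q(\nu_\lambda^m,m)\ge m-(k+2)m/N$ for all large $m$. Since $k$ does not depend on $N$, we may let $N\to\infty$.
\end{proof}

\subsection{Continuity of the density}

In this subsection $I_0$ is a compact subinterval of $(\frac12,2^{-2/3})$ or of $(2^{-2/3},2^{-1/2})$. On $I_0$ the derivatives $x_u'$ and $x_u''$ with respect to $\lambda$ are uniformly bounded. We first show that words with nearly the same value have well-spread derivatives. Freezing every third digit is a device from \cite{Sol,PSo}.

\begin{lemma}\label{lem:slopes}
There is $\kappa\in(0,1]$ such that for every separated $\lambda\in I_0$ and every fixed $A$,
\[
\#\{u\in\Sigma_n\mid|x_u-x|\le A\lambda^n,\ |x_u'-y|\le r\}\le(2\lambda)^nr^\kappa2^{o(n)},
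\]
uniformly in $x,y\in\R$ and $r\ge\lambda^n$.
\end{lemma}

\begin{proof}
We may assume $r\le1$. Choose $p\le n$ with $\lambda^p$ comparable to $r$. The prefix $w=u|_p$ of a counted word satisfies $|x_w-x|+|x_w'-y|\lesssim(p+1)\lambda^p$. If $I_0$ lies above $2^{-2/3}$, divide these prefixes into at most $2^{p/3}$ classes according to their digits in positions divisible by $3$. Otherwise use a single class.

Let two prefixes in the same class have longest common prefix of length $i<p$. The series $\phi$ in \eqref{eq:diff} then satisfies $|\phi(\lambda)|+|\phi'(\lambda)|\lesssim(p+1)\lambda^{p-i}$. By Theorem \ref{thm:known}(1) and compactness, the left side is bounded below. So $p-i=O(\log(p+2))$, and each class has $2^{o(n)}$ members.

By \eqref{eq:count}, each prefix has at most $(2\lambda)^{n-p}2^{o(n)}$ counted continuations. The total is therefore at most $(2\lambda)^n2^{o(n)}$ times $(2\lambda)^{-p}$ or $(2^{2/3}\lambda)^{-p}$, according to the case. This last factor is at most $\lambda^{\kappa p}$ for some $\kappa$ depending only on $I_0$.
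\end{proof}

\begin{proposition}\label{prop:cont}
For almost every $\lambda\in(\frac12,1)$, the measure $\nu_\lambda$ has a continuous density.
\end{proposition}

\begin{proof}
An affine copy of $\nu_{\lambda^2}$ is a convolution factor of $\nu_\lambda$, so it suffices to treat almost every $\lambda\in I_0$. We consider only separated $\lambda$ for which Theorem \ref{thm:known}(2) holds. With $\psi(x)=\max\{1-|x|,0\}$, put
\[
h_j^\lambda(x)=\lambda^{-j}\int\psi\bigl(\lambda^{-j}(x-y)\bigr)\,d\nu_\lambda(y),\qquad\Delta_j^\lambda=h_{j+1}^\lambda-h_j^\lambda,
\]
and for $\tau>0$ let $B_j^\lambda(\tau)=\{x\mid|\Delta_j^\lambda(x)|\ge\tau\}\subset[-1,2]$. Self-similarity gives
\[
\Delta_{n+l}^\lambda(x)=(2\lambda)^{-n}\sum_{u\in\Sigma_n}\Delta_l^\lambda(g_u^{-1}x).
\]
Let $\epsilon>0$ and let $j=n+l$ be large. By Theorem \ref{thm:shm} and \eqref{eq:count}, at most $(2\lambda)^n\lambda^{-\epsilon j}$ terms are non-zero, and each has modulus at most $\lambda^{-\epsilon j}$. Hence
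\begin{equation}\label{eq:inherit}
x\in B_j^\lambda(\lambda^{\epsilon j})\ \Longrightarrow\ \#\{u\in\Sigma_n\mid g_u^{-1}x\in B_l^\lambda(\lambda^{3\epsilon j})\}\ge(2\lambda)^n\lambda^{3\epsilon j}.
\end{equation}
Define
\[
e(\lambda)=\inf_{\epsilon>0}\limsup_{j\to\infty}\frac{\log\cN(B_j^\lambda(\lambda^{\epsilon j}),\lambda^j)}{aj}\in\{-\infty\}\cup[0,1].
\]
If $e(\lambda)=-\infty$, then $\|\Delta_j^\lambda\|_\infty$ decays exponentially, so $h_j^\lambda$ converges uniformly to a density of $\nu_\lambda$. We rule out the other values.

\smallskip\noindent\emph{Step 1: $e(\lambda)\ne1$.} Sobolev regularity gives $\|\Delta_j^\lambda\|_2\lesssim\lambda^{\beta j}$ for some $\beta>0$. By Theorem \ref{thm:shm}, $\Delta_j^\lambda$ is $\lambda^{-j-\epsilon j}$-Lipschitz for large $j$. So each point of $B_j^\lambda(\lambda^{\epsilon j})$ is the centre of an interval of length $\lambda^{j+2\epsilon j}$ on which $|\Delta_j^\lambda|\ge\frac12\lambda^{\epsilon j}$. Thus $\cN(B_j^\lambda(\lambda^{\epsilon j}),\lambda^j)\lambda^{j+4\epsilon j}\lesssim\lambda^{2\beta j}$, and $e(\lambda)\le1-2\beta$.

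\smallskip\noindent\emph{Step 2: $e(\lambda)\ne0$.} Choose an integer $L\ge2$ such that, for large $n$, the numbers $x_u$ with $u\in\Sigma_n$ are $\lambda^{Ln}$-separated. If $e(\lambda)\ge0$, then for each $\epsilon$ the set $B_j^\lambda(\lambda^{\epsilon j})$ is non-empty for infinitely many $j$. Apply \eqref{eq:inherit} with $n=\lfloor j/L\rfloor$. The points $g_u^{-1}x$ that it provides are $\lambda^l$-separated and lie in $B_l^\lambda(\lambda^{6\epsilon l})$. Letting $\epsilon\to0$ gives $e(\lambda)\ge(1-a)/(a(L-1))>0$.

\smallskip\noindent\emph{Step 3: linearisation.} Fix $\alpha\in(0,1)$. Take $\epsilon_0$ from Theorem \ref{thm:bou} for $\alpha$ and $\min\{\kappa,2\alpha\}$, and put $\eta=\epsilon_0/100$. We shall show that $\{\lambda\in I_0\mid|e(\lambda)-\alpha|<\eta\}$ is null. This suffices, since countably many of the intervals $(\alpha-\eta,\alpha+\eta)$ cover $(0,1)$.

Suppose that this set is not null. Then it has a subset $\Lambda$ of positive measure such that, for one $\epsilon\in(0,\kappa\eta/100)$ and all large $j$, the following hold uniformly in $\lambda\in\Lambda$. First, the estimates of Theorem \ref{thm:shm}, \eqref{eq:count} and Lemma \ref{lem:slopes} hold at all levels up to $j+1$ with loss at most $\lambda^{-\epsilon j}$, and \eqref{eq:inherit} holds. Second,
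\begin{equation}\label{eq:hyp}
\cN(B_s^\lambda(\lambda^{4\epsilon j}),\lambda^s)\le\lambda^{-\alpha s-2\eta j}\qquad(0\le s\le j).
\end{equation}
Indeed, \eqref{eq:hyp} is trivial for $s\le\eta j$, and for $s>\eta j$ it follows from $e(\lambda)<\alpha+\eta$ once $\epsilon$ is small. Put
\[
A_j=\{(\lambda,x)\mid\lambda\in\Lambda,\ x\in B_j^\lambda(\lambda^{\epsilon j})\},\qquad s_0=\lfloor(\tfrac12-4\eta)j\rfloor\ge0.45j.
\]

Fix $(\lambda,x)\in A_j$ and $0\le s\le s_0$, and write $n=j-s$ and $\delta=\lambda^s$. Let $A$ be a maximal $\delta$-separated set of points $(t,y)$ in the unit disc with
\[
(\lambda',x'):=(\lambda+\lambda^nt,\ x+\lambda^ny)\in A_j.
\]
Note that the powers of $\lambda'$ and $\lambda$ up to order $j$ are comparable. Let $U=\{u\in\Sigma_n\mid|x_u(\lambda)-x|\le C\lambda^n\}$. For a large constant $C$, this contains every word that \eqref{eq:inherit} provides for any of the points $(\lambda',x')$. Then $(2\lambda)^n\lambda^{3\epsilon j}\le\#U\le(2\lambda)^n\lambda^{-\epsilon j}$. By Lemma \ref{lem:slopes}, the uniform probability $\rho$ on $U$ satisfies
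\begin{equation}\label{eq:dirs}
\rho\{u\mid|x_u'(\lambda)-v|\le r\}\le\lambda^{-4\epsilon j}r^\kappa\qquad(v\in\R,\ r\ge\lambda^n).
\end{equation}

Write $h_s^\lambda$ as an integral over $\Sigma$. Between $\lambda$ and $\lambda'$ the integrand is $O(\lambda^{-2s})$-Lipschitz in the parameter, and it vanishes outside a set of measure $O(\lambda^{s-\epsilon j})$. As $n-s\ge8\eta j$, this gives
\[
\|\Delta_s^{\lambda'}-\Delta_s^\lambda\|_\infty\lesssim\lambda^{n-s-\epsilon j}\le\lambda^{7\epsilon j},\qquad\text{so}\qquad B_s^{\lambda'}\bigl((\lambda')^{3\epsilon j}\bigr)\subset B_s^\lambda(\lambda^{4\epsilon j}).
\]
Put $\Pi_u(t,y)=y-tx_u'(\lambda)$. For $u\in U$, Taylor's theorem gives
\[
(\lambda')^{-n}\bigl(x'-x_u(\lambda')\bigr)=\lambda^{-n}\bigl(x-x_u(\lambda)\bigr)+\Pi_u(t,y)+O(n\lambda^n),
\]
and the error is less than $\delta$. Let $Z_u$ be the $\delta$-neighbourhood of $B_s^\lambda(\lambda^{4\epsilon j})-\lambda^{-n}(x-x_u(\lambda))$. By \eqref{eq:hyp}, and by \eqref{eq:inherit} at $(\lambda',x')$,
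\begin{equation}\label{eq:proj}
\cN(Z_u,\delta)\lesssim\delta^{-\alpha}\lambda^{-2\eta j},\qquad\rho\{u\mid\Pi_u(P)\in Z_u\}\ge2\lambda^{5\epsilon j}\quad\text{for all }P\in A.
\end{equation}

\smallskip\noindent\emph{Step 4: two projections.} Let $r_0=\lambda^{14\epsilon j/\kappa}$. By \eqref{eq:dirs} and \eqref{eq:proj}, for each $P\in A$ the pairs $(u,v)$ with
\[
\Pi_u(P)\in Z_u,\qquad\Pi_v(P)\in Z_v,\qquad|x_u'(\lambda)-x_v'(\lambda)|>r_0
\]
have $\rho\times\rho$-measure at least $\lambda^{10\epsilon j}$. So one such pair works for a proportion $\lambda^{10\epsilon j}$ of $A$. The set $\Pi_u^{-1}Z_u\cap\Pi_v^{-1}Z_v$ is covered by $O(r_0^{-1}\cN(Z_u,\delta)\cN(Z_v,\delta))$ discs of radius $\delta$. Returning to the original coordinates, we conclude that
\begin{equation}\label{eq:two}
\cN\bigl(A_j\cap B((\lambda,x),\lambda^{j-s}),\lambda^j\bigr)\lesssim\lambda^{-2\alpha s-5\eta j}\qquad((\lambda,x)\in A_j,\ 0\le s\le s_0).
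\end{equation}

\smallskip\noindent\emph{Step 5: many projections.} Now take $s=s_0$. We claim that $\#A<\delta^{-2\alpha+\epsilon_0/2}$. Suppose not. By \eqref{eq:two} for smaller $s$, a disc of radius $r\in[\delta,1]$ contains
\[
\lesssim(r/\delta)^{2\alpha}\lambda^{-5\eta j}\le\delta^{-2\epsilon_0/3}r^{2\alpha}\,\#A
\]
points of $A$. The maps $\Pi_u$ are bounded multiples of orthogonal projections, whose directions depend on $x_u'(\lambda)$ in a bi-Lipschitz way. In view of \eqref{eq:dirs}, Theorem \ref{thm:bou} applies.

On the other hand, by \eqref{eq:proj} and Fubini's theorem there is a set of $u$ of $\rho$-measure at least $\lambda^{5\epsilon j}$ for which $\Pi_u$ maps a proportion at least $\lambda^{5\epsilon j}$ of $A$ into $Z_u$. Since $\lambda^{5\epsilon j}\ge\delta^{\epsilon_0/2}$ and $\cN(Z_u,\delta)\le\delta^{-\alpha-\epsilon_0/2}$, this contradicts Theorem \ref{thm:bou}.

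\smallskip\noindent\emph{Step 6: conclusion.} Keep $s=s_0$. For $\lambda\in\Lambda$, the part of $A_j$ above $I=[\lambda-\lambda^n,\lambda+\lambda^n]$ is covered by $O(\lambda^{-n})$ discs to which Step 5 applies. Therefore
\[
\frac1{|I|}\int_{\Lambda\cap I}\cN\bigl(B_j^{\lambda'}((\lambda')^{\epsilon j}),(\lambda')^j\bigr)\,d\lambda'\lesssim\lambda^{j-2n}\delta^{-2\alpha+\epsilon_0/2}\lesssim\lambda^{-\alpha j+14\eta j}.
\]
Here we used $2n-j\le8\eta j+2$ and $\epsilon_0s/2\ge22\eta j$. Cover $\Lambda$ by such intervals with bounded overlap. As $\lambda\le2^{-1/2}$, we obtain
\[
\int_\Lambda\lambda^{(\alpha-2\eta)j}\,\cN\bigl(B_j^\lambda(\lambda^{\epsilon j}),\lambda^j\bigr)\,d\lambda\lesssim2^{-6\eta j}.
\]
This is summable in $j$. So $e(\lambda)\le\alpha-2\eta$ for almost every $\lambda\in\Lambda$, a contradiction.
\end{proof}

\subsection{Points with many expansions}

We now show that exponential branching forces some expansion to visit any given interval. Adding up many small differences at one scale is in the spirit of Erd\H os and Komornik \cite{EK} and of Hochman's inverse theorem \cite{Hoc}.

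\begin{proposition}\label{prop:switch}
Let $\lambda$ be separated, let $J\subset(0,1)$ be an open interval, and let $\epsilon>0$. For all large $k$ and all $x$, if $N_k(x)>2^{\epsilon k}$, then $x\in g_v(J)$ for some word $v$ with $|v|\le k$.
\end{proposition}

\begin{proof}
Choose $\Gamma$ such that the $x_w$ with $w\in\Sigma_m$ are more than $2^{-\Gamma m}$ apart for all large $m$. Let $R$ be a large integer and $\eta>0$ a small number. Call $w\in\Sigma_m$ \emph{flexible at level} $i\ge0$ if there are $w^+,w^-\in\Sigma_m$ with
\[
2^{-R(i+1)}\le\pm\lambda^{-m}(x_{w^\pm}-x_w)\le2^{-Ri}.
\]
This forces $i\le\Gamma m/R$. Call $w$ \emph{rich} if it is flexible at $2\eta m+1$ or more levels.

Fix $y$, and consider the set $Y$ of those points $g_w^{-1}y$, $w\in\Sigma_m$, that lie in $[0,1]$. Divide $[0,1]$ repeatedly into $2^R$ equal parts. After $i_0=\lceil\Gamma m/R\rceil$ divisions each part contains at most one point of $Y$. If $w$ is not flexible at level $i$, then at the $(i+1)$st division its point falls in one of the two leftmost or two rightmost children that meet $Y$. So the number of words $w$ that are not rich and satisfy $y\in g_w[0,1]$ is at most
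\[
2^{i_0}4^{i_0}2^{R(2\eta m+1)}\le2^{\epsilon m/3}.
\]
For the last inequality we fix $R$ large, then $\eta$ small, and take $m$ large. We also require $m\ge6/\epsilon$.

Cut each word counted by $N_k(x)$ into consecutive blocks of length $m$ and a remainder. The number of these words with fewer than $\epsilon k/(3m)$ rich blocks is at most
\[
2^{k/m}\,2^{\epsilon k/3}\,2^{\epsilon k/3}\,2^m\le2^{5\epsilon k/6+m}.
\]
Hence, given large lengths $m_1<\dots<m_L$ and then $k$ large enough, there is $u\in\Sigma_k$ with $x\in g_u[0,1]$ that has at least $\epsilon k/(3m)$ rich blocks of length $m$, for each $m\in\{m_1,\dots,m_L\}$.

Suppose that a block of $u$ of length $m$ ends at position $p$ and is flexible at a level $i\ge\eta m$. We say that it \emph{serves} the integer $t=p+\lfloor Ri/a\rfloor$. Replacing the block by $w^+$ increases $x_u$ by an amount in $[2^{-R-1}\lambda^t,\lambda^t]$, and replacing it by $w^-$ decreases $x_u$ by such an amount. The block occupies positions in $(t-C_1m,t-\eta m]$, where $C_1=1+\Gamma/a$.

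A rich block serves at least $\eta m$ integers, and each integer is served by at most $C_1$ blocks of length $m$. So for large $k$ at least $ck$ integers $t\le k$ are served by a block of length $m$, where $c=\epsilon\eta/(4C_1)$ does not depend on $m$. Consequently some $t\le k$ is served by blocks of at least $cL$ different lengths.

Choose $l$ with $\lambda^l<|J|$, then $L$ with $cL2^{-R-1}\lambda^l\ge1$, and then the lengths with $m_1\ge l/\eta$ and $m_{i+1}\ge C_1m_i/\eta$. The blocks just found are then disjoint and lie inside $v=u|_{t-l}$. Initially $g_v^{-1}x\in[0,1]$. Replacing the blocks one after another by their $w^+$ moves this point to the left, in steps shorter than $|J|$, through a total distance of at least $1$. Using the $w^-$ instead moves it to the right in the same way. One of the points obtained lies in $J$.
\end{proof}

\subsection{The structure of a target}

\begin{proposition}\label{prop:structure}
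Suppose that $\lambda$ is separated and that $\nu_\lambda$ has a continuous density. Let $Q=Q(z,r)$ with $z\in F$ and $r\in(0,1)$, and let $K$ be least with $\lambda^K\le r/8$. There is $k\in\{0,\dots,K\}$ such that
\begin{itemize}
\item[(1)] for each $\epsilon>0$, at most $C_\epsilon2^{\epsilon K}$ words $u\in\Sigma_k$ satisfy $\pi[u]\cap Q\ne\emptyset$;
\item[(2)] at least $c\,2^{K-(1-a)k}r$ words $v\in\Sigma_K$ satisfy $\pi[v]\subset Q$;
\item[(3)] $2^{-(1-a)k}r\lesssim\onf(Q)\lesssim C_\epsilon2^{\epsilon K}2^{-(1-a)k}r$.
\end{itemize}
The constants do not depend on $z$ or $r$.
\end{proposition}

\begin{proof}
Choose an open interval $J$ and $\zeta>0$ such that the density is bounded away from zero on the $\zeta$-neighbourhood of $J$. Write $Q=I_1\times I_2$, and let $Y_u$ be the dyadic interval that is the vertical projection of $f_u([0,1]^2)$ to the second coordinate. Call $u$ \emph{good} if $Y_u\subset I_2$ and $g_u(J)\cap I_1\ne\emptyset$. Let $k$ be the least length of a good word, or $k=K$ if there is no good word shorter than $K$.

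(1) We may assume $k\ge1$, and it suffices to count the words $u\in\Sigma_{k-1}$ with $\pi[u]\cap Q\ne\emptyset$. At most four have $Y_u\not\subset I_2$. Each of the others has a shortest prefix $w$ with $Y_w\subset I_2$, and there are $O(1)$ such prefixes of each length. Since $\lambda^{k-1}>r/8$, the interval $g_u[0,1]$ contains one of $17$ equally spaced points $x$ of $I_1$. Fix $w$ and $x$. By minimality of $k$, we have $g_w^{-1}x\notin g_v(J)$ whenever $|v|\le k-1-|w|$. Proposition \ref{prop:switch} therefore bounds the number of $u$ belonging to $w$ and $x$ by $C_\epsilon2^{\epsilon K}$. There are $O(K)$ pairs $(w,x)$, and $\epsilon$ is arbitrary.

(2) If $k=K$ or $2r\lambda^{-k}>\zeta$, then $2^{K-(1-a)k}r\lesssim1$ and the single word $\bz|_K$ suffices. Otherwise let $u\in\Sigma_k$ be good. The interval $g_u^{-1}I_1$ meets $J$ and has length $2r\lambda^{-k}\le\zeta$, so its middle half has $\nu_\lambda$-measure $\gtrsim r\lambda^{-k}$. Hence $\gtrsim2^{K-k}r\lambda^{-k}$ words $w\in\Sigma_{K-k}$ have $g_w[0,1]$ meeting this middle half. For each of them $\pi[uw]\subset Q$.

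(3) The lower bound follows from (2). The upper bound follows from (1), because the density is bounded and so $\onf(Q\cap\pi[u])\le2^{-k}\nu_\lambda(g_u^{-1}I_1)\lesssim2^{-(1-a)k}r$ for $u\in\Sigma_k$.
\end{proof}

For Theorem \ref{thm:main} we take the separated $\lambda$ for which Propositions \ref{prop:fine} and \ref{prop:cont} hold. Let $K_n$ and $k_n$ be the integers that Proposition \ref{prop:structure} attaches to $Q_n$. Along those $n$ with $a+b_n<1$ we have $K_n=O(n)$, so (3) gives $k_n/n=b_n(d_n-1)/(1-a)+o(1)$. Thus
\begin{equation}\label{eq:Dk}
D(b_n,d_n)=1+\frac{1-a-b_n}{1+k_n/n}+o(1).
\end{equation}

\section{Upper bounds}\label{sec:upper}

For every $N$, the set $R^*$ is covered by the sets $f_u(Q_n\cap F)$ with $n\ge N$ and $u\in\Sigma_n$. Each has diameter $O(2^{-(a+b_n)n})$. Using them directly, time $n$ contributes
\begin{equation}\label{eq:cover1}
\lesssim2^{n-s(a+b_n)n}
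\end{equation}
to the sum defining $s$-dimensional Hausdorff measure.

Suppose instead that $a+b_n<1$ and that $Q_n$ meets at most $M$ cylinders of level $k$. Then $E^{-n}(Q_n)$ lies in $2^nM$ rectangles of width $2\cdot2^{-(a+b_n)n}$ and height $2^{-n-k}$. Cutting them into squares gives a contribution
\begin{equation}\label{eq:cover2}
\lesssim M\,2^{(1-a-b_n)n-(s-1)(n+k)}.
\end{equation}

\subsection{Theorem \ref{thm:main}}

Let $s>\limsup D(b_n,d_n)$. When $a+b_n\ge1$, use \eqref{eq:cover1}. Otherwise use \eqref{eq:cover2} with $k=k_n$, where $M=2^{o(n)}$ by Proposition \ref{prop:structure}(1). By \eqref{eq:Dk}, the contributions decay exponentially in $n$. Hence $\dimH R^*\le s$.

\subsection{Theorem \ref{thm:each} (1)--(3)}

The bound $1/(a+b)$ follows from \eqref{eq:cover1}. The bound $s_{\max}$ follows from \eqref{eq:cover2} with $k=\lceil bn\rceil$ and $M=O(1)$. Both hold for all $\lambda$ and $z$.

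Suppose that $\omega=\sigma^p\bz$ is the only expansion of $x=\pi_I(\omega)$, and let $k=\lceil bn/a\rceil$. For large $n$, every cylinder of level $k$ meeting $Q_n$ comes from a word $\bz|_p\,u$ with $|x_u-x|\lesssim\lambda^{|u|}$. Suppose that $u$ leaves $\omega$ after a common prefix $v$, say $u=v1w$. By uniqueness, $x$ lies to the left of $g_{v1}[0,1]$. So $x_w\lesssim\lambda^{|w|}$, and all but the last $O(1)$ digits of $w$ are $0$. The case $u=v0w$ is symmetric. Thus $M=O(n)$, and \eqref{eq:cover2} gives the bound $1+(1-a-b)/(1+b/a)=s_{\min}$.

\subsection{Theorem \ref{thm:each} (4)}

Here $\log\vartheta=2a$ and $a=0.2028\ldots$. For $u\in\Sigma_m$, separate the even and odd powers to write $x_u=(1-\lambda)(X+\lambda X')$, where $X$ and $X'$ are $\{0,1\}$-polynomials in $1/\vartheta$ of degree less than $m/2$. As $\vartheta$ is a Pisot number, each of $X,X'$ takes $O(\vartheta^{m/2})$ values \cite{Gar}. So $x_u$ takes $O(2^{2am})$ values.

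Let $r=\lfloor(a+b)n\rfloor$. For $u\in\Sigma_n$ the set $f_u(Q_n)$ has diameter $O(2^{-r})$, and its position is determined up to $O(2^{-r})$ by $u|_r$ and $x_{\sigma^ru}$. Hence $\cN(E^{-n}(Q_n),2^{-r})\lesssim2^{r+2a(n-r)}$, and
\[
\dimH R^*(z,\gamma)\le1+\frac{2a(1-a-b)}{a+b}.
\]
This is less than $s_{\max}=1+(1-a-b)/(1+b)$ as soon as $b>a/(1-2a)=0.341\ldots$.

It remains to check the dimension of $\nu_\lambda$. Let $h(\lambda)$ be the Garsia entropy, that is, the limit of $1/m$ times the Shannon entropy of $\nu_\lambda^m$. For algebraic $\lambda$, Hochman's theorem gives $\dimH\nu_\lambda=\min\{1,h(\lambda)/a\}$; see \cite{Hoc,BV}. We have $\lambda\notin\mathbb Q(\vartheta)$, since otherwise $\sqrt\vartheta$ would be a Pisot number below $\vartheta$, which is the smallest one. So $x_u$ determines $X$ and $X'$, and $h(\lambda)=h(1/\vartheta)$. By \cite{HS}, $h(1/\vartheta)>0.81\log\vartheta>a$.

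\section{Lower bound: small targets}\label{sec:small}

After a return, the pre-images of the target must be filled in the horizontal direction. When $\dimH\nu_\lambda<1$, fair digits do not do this well enough. We use words with separated projections instead, and change back to fair digits so slowly that no dimension is lost.

\begin{proposition}\label{prop:small}
Let $\lambda\in(\frac12,1)$ be arbitrary. If $b_n\to b\in[1-a,\infty)$ along an infinite set of $n$, then $\dimH R^*\ge1/(a+b)$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The intervals $g_v[0,1]$ with $v\in\Sigma_L$ cover $[0,1]$. So for some large $L$ there is $V\subset\Sigma_L$ with $\#V\ge2^{(1-\eta)aL}$ such that the $x_v$, $v\in V$, are $2\lambda^L$-separated.

Let $K$ be least with $\lambda^K\le r_n$, and put $p=n+K$, so that $ap=(a+b)n+o(n)$. Define
\[
S(t)=\int_p^t(p/y)^\eta\,dy\quad(t\ge p),\qquad S(t)=0\quad(t<p).
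\]
Cut the positions after $p$ into blocks of length $L$. Mark some of the blocks so that, for every $t$, the number of marked positions up to $t$ is $S(t)+O(L)$. Under $\mu_n$, let the digits in positions $(n,p]$ be the first $K$ digits of the coding of $z_n$, let each marked block be uniform on $V$, and let all other digits be fair, all independently. Conditions (a)--(c) of Lemma \ref{lem:cantor} hold, since $S(t)=o(t)$.

Consider a square of side $2^{-r}$. Its vertical position leaves $O(1)$ choices for the first $r$ digits, and $\min\{r,n\}+(r-p)^+-S(r)+O(1)$ of these digits are fair. Now condition on all unmarked digits. Two sequences that first differ in a marked block ending at position $i$ have first coordinates at least $\lambda^i$ apart. So the horizontal position of the square leaves $O(1)$ choices for the marked blocks up to position $r/a$. The square therefore has mass at most $2^{-G}$, where
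\[
G=\min\{r,n\}+(r-p)^+-S(r)+(1-\eta)aS(r/a)-O(1).
\]
A change of variables gives
\[
aS(r/a)=\int_{ap}^{\max\{r,ap\}}(ap/y)^\eta\,dy\ge a^\eta\bigl((\min\{r,p\}-ap)^++S(r)\bigr).
\]
Hence, for $r\ge an$ and $n$ large,
\[
G\ge\min\{r,n\}+(r-ap)^+-O(\eta)r\ge\Bigl(\min\Bigl\{1,\frac n{ap}\Bigr\}-O(\eta)\Bigr)r.
\]
So (d) holds with $s=1/(a+b)-O(\eta)$. Let $\eta\to0$.
\end{proof}

This completes the proof of Theorem \ref{thm:each}(1).

\section{Lower bound: large targets}\label{sec:large}

\begin{proposition}\label{prop:large}
Suppose that $\lambda$ satisfies $(S_\xi)$, and let $0\le b<1-a$ and $\theta\ge0$. Suppose that along an infinite set of $n$ there are non-empty sets $W_n\subset\Sigma_{K_n}$ with $K_n/n\to b/a$ and $\pi[v]\subset Q_n$ for all $v\in W_n$. Assume that either
\begin{itemize}
\item[(i)] $\theta=b/a$, or
\item[(ii)] $\lambda$ is separated and $\#W_n\ge2^{K_n-(b+(1-a)\theta)n-o(n)}$.
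\end{itemize}
Then $\dimH R^*\ge\min\{s_1,s_2\}$, where
\[
s_1=1+\frac{1-a-b}{1+\theta},\qquad s_2=2-a-(1-\xi)\frac b{a+b}.
\]
\end{proposition}

\begin{proof}
Put $p=n+K_n$, so that $ap=(a+b)n+o(n)<n$ for large $n$. Under $\mu_n$, let the digits in positions $(n,p]$ be uniform on $W_n$, and let all other digits be fair and independent. Conditions (a)--(c) of Lemma \ref{lem:cantor} are clear. Fix $\epsilon>0$, and choose $q$ for which $(S_\xi)$ and \eqref{eq:S0} hold with this $\epsilon$. We estimate $H(r)=H_q(\pi_*\mu_n,r)$ for $r\ge an$. We write $\gtrapprox$ for an inequality that holds up to $O(\epsilon)r$ when $n$ is large.

Let $\mu_{n,v}$ be $\mu_n$ conditioned on the choice $v\in W_n$. By (H2), any lower bound valid for all the $\mu_{n,v}$ is valid for $\mu_n$. For $k\le r$, a square of side $2^{-r}$ meets $O(1)$ cylinders of level $k$. Projecting each cylinder to the first coordinate gives
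\begin{equation}\label{eq:split}
H_q(\pi_*\mu_{n,v},r)\ge\#\{\text{fair digits among the first }k\}+H_q\bigl((\pi_I\sigma^k)_*\mu_{n,v},\,r-ak\bigr)-O(1).
\end{equation}

\smallskip\noindent\emph{The range $an\le r\le n$.} Take $k=r$ and put $w=\min\{r,ap\}$. The measure $(\pi_I\sigma^r)_*\mu_{n,v}$ is a translate of the convolution of $\nu_\lambda^{n-r}$ with $\nu_\lambda$ scaled by $\lambda^{p-r}$. Use (H2) if $r\le ap$, and (H3) and \eqref{eq:S0} if $r>ap$. In both cases
\[
H(r)\gtrapprox r+H_q(\nu_\lambda^{n-r},w-ar)+(r-w).
\]
Since $(w-ar)-a(n-r)=w-an\ge0$, condition $(S_\xi)$ applies and gives
\[
H(r)\gtrapprox\min\{n+r-w,\ (2-a)r-(1-\xi)(w-an)\}.
\]
As $w\le ap$ and $r\le n$, the first term is $\gtrapprox r+(1-a-b)n\ge s_1r$. Also
\[
\frac{w-an}r\le\frac{w-an}w\le\frac{ap-an}{ap}=\frac b{a+b}+o(1),
\]
so the second term is $\gtrapprox s_2r$.

\smallskip\noindent\emph{The range $n\le r\le(1+\theta)n$.} Take $k=n$ in \eqref{eq:split}. By \eqref{eq:S0},
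\[
H(r)\gtrapprox n+H_q(\nu_\lambda,r-ap)\gtrapprox r+(1-a-b)n\ge s_1r.
\]

\smallskip\noindent\emph{The range $r\ge(1+\theta)n$.} We claim that
\begin{equation}\label{eq:last}
H(r)\gtrapprox(2-a)r-(b+(1-a)\theta)n.
\end{equation}
In case (ii), this follows from $\mu_n\le2^{K_n}(\#W_n)^{-1}\nu$ and \eqref{eq:frost}. In case (i), we have $K_n=(b+(1-a)\theta)n+o(n)$ and $p=(1+\theta)n+o(n)$. For $r\ge p$, \eqref{eq:split} with $k=r$ gives $H(r)\gtrapprox r-K_n+(1-a)r$, as required. The remaining $o(n)$ values of $r$ follow by monotonicity from the previous range, because the two bounds agree at $r=(1+\theta)n$.

In this range the right side of \eqref{eq:last} is at least $\bigl(2-a-\frac{b+(1-a)\theta}{1+\theta}\bigr)r=s_1r$. So (d) of Lemma \ref{lem:cantor} holds with $s=\min\{s_1,s_2\}-O(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the lower bound remains. Pass to a subsequence along which $D(b_n,d_n)$ tends to its upper limit and $b_n\to b\in[0,\infty]$. If $b=\infty$, the limit is $0$. If $1-a\le b<\infty$, the limit is $1/(a+b)$, and Proposition \ref{prop:small} applies.

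If $b<1-a$, pass to a further subsequence along which $k_n/n\to\theta$. Let $W_n$ be the set of words in Proposition \ref{prop:structure}(2). Then case (ii) of Proposition \ref{prop:large} holds, with $\xi=1$ by Proposition \ref{prop:fine}. As $s_2=2-a\ge s_1$, we obtain $\dimH R^*\ge s_1$, and $s_1=\lim D(b_n,d_n)$ by \eqref{eq:Dk}.

For $z_n=z$ and $r_n=\gamma^n$ we have $\liminf d_n=d(z)$. Since $D(b,\cdot)$ is continuous and non-increasing, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:each} (2) and (3)]
Let $K_n$ be least with $\lambda^{K_n}\le\gamma^n/2$, and let $W_n$ consist of the words $v\in\Sigma_{K_n}$ for which $\pi[v]$ meets $Q(z,\gamma^n/2)$. These cylinders lie in $Q_n$, and $\#W_n\ge2^{K_n}\onf(Q(z,\gamma^n/2))$.

For (2), use Lemma \ref{lem:S} and case (i) with $\xi=0$. Then $s_1=s_2=s_{\min}$.

For (3), the assumption $d(z)=2-a$ shows that case (ii) holds along a subsequence with $\theta=b$, and then $s_1=s_{\max}$. The inequality $s_2\ge s_{\max}$ rearranges to $\xi(1+b)\ge(1-a)(1-a-b)$. For the value $\xi=(1-a)/(\Gamma-a)$ of Lemma \ref{lem:S}, this is the hypothesis of (3). The matching upper bounds were proved in Section \ref{sec:upper}.
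\end{proof}

\section{Proof of Corollary \ref{cor:values}}\label{sec:values}

Take $\lambda$ as in Theorem \ref{thm:main}. Let $h$ be the continuous density of $\nu_\lambda$, and let $J$ be an open interval with rational endpoints on whose closure $h$ is positive.

\subsection{Parameters above the golden mean}

Let $x\in(0,1)$. By Theorem \ref{thm:known}(3) and Proposition \ref{prop:switch}, $x\in g_v(J)$ for some $v$. Self-similarity gives $h(x)\ge(2\lambda)^{-|v|}h(g_v^{-1}x)>0$. In particular, $\nu_\lambda$ has local dimension $1$ at $x$.

If $\bz$ is eventually constant, Theorem \ref{thm:each}(2) gives the value $s_{\min}$. Otherwise, for infinitely many $\ell$ the point $\pi_I(\sigma^\ell\bz)$ lies in $g_{01}[0,1]\cup g_{10}[0,1]$, which is a compact subset of $(0,1)$. For these $\ell$,
\[
\onf(Q(z,2^{-\ell}))\ge2^{-\ell}\nu_\lambda\bigl(B(\pi_I(\sigma^\ell\bz),2^{-(1-a)\ell})\bigr)\gtrsim2^{-(2-a)\ell}.
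\]
So $d(z)=2-a$, and (1) follows.

\subsection{Parameters near one half}

The value $s_{\max}$ occurs at typical centres and $s_{\min}$ at the origin. So it suffices to find, for each $\tau\in(1,1/a)$, a point with $d(z)=1+(1-a)\tau$. We start from points with two expansions, as studied by Sidorov \cite{Sid}.

Let $V=\Sigma_3\setminus\{000,111\}$. At $\lambda=\frac12$ the differences $x_v-x_{v'}$, with $v,v'\in V$, are the numbers $i/8$ with $|i|\le5$. Hence, for $\lambda$ near $\frac12$, the intervals $x_v-x_{v'}+\lambda^3[-\frac23,\frac23]$ cover $[-\frac23,\frac23]$. By iteration, every number in $[-\frac23,\frac23]$ equals $\pi_I(\omega)-\pi_I(\omega')$ for some $\omega,\omega'\in V^\N$. Choose $t$ with $1-(2\lambda-1)\lambda^{-t-1}\in[0,\frac12]$ and represent this number in that way. Then
\begin{equation}\label{eq:twoexp}
\pi_I(01^t\omega)=\pi_I(10^t\omega').
\end{equation}

Call a pair $w=01^tv$, $w'=10^tv'$, with $t\ge0$ and $v,v'\in V^L$, a \emph{link} for $\lambda$ if
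\[
\pi_I(w(010)^\infty)\in g_{w'}(J).
\]
We claim that almost every $\lambda$ near $\frac12$ has arbitrarily long links. Fix $\lambda_0$, obtain $w$ and $w'$ by truncating the two sequences in \eqref{eq:twoexp} for $\lambda_0$, and let $y$ be the midpoint of $J$. The function $\lambda\mapsto\pi_I(w(010)^\infty)-g_{w'}(y)$ is $O(\lambda_0^{3L})$ at $\lambda_0$. By Theorem \ref{thm:known}(1), for large $L$ its derivative is bounded away from zero on a fixed neighbourhood of $\lambda_0$. So $(w,w')$ is a link throughout an interval of length $\gtrsim\lambda_0^{3L}$ within distance $O(\lambda_0^{3L})$ of $\lambda_0$. Thus the set of parameters with no link beyond a given length has no density point, and is null. There are only countably many choices of $J$, so the claim follows.

Build $\bz$ from copies of $010$ and words $w_1,w_2,\dots$ taken from links $(w_i,w_i')$. Let $w_i$ start after position $\ell_i$, where $\ell_i+|w_i|=\tau\ell_i+O(1)$. Let the lengths grow so fast that $\ell_{i+1}/\ell_i\to\infty$ and $\pi_I(\sigma^{\ell_i}\bz)\in g_{w_i'}(J)$. For $\ell=\ell_i$, the cylinder $[\bz|_\ell\,w_i']$ gives
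\[
\onf(Q(z,2^{-\ell}))\gtrsim2^{-\ell-(1-a)\tau\ell}.
\]

It remains to prove the reverse inequality for all large $\ell$. For $\lambda$ near $\frac12$, a sequence that starts with neither $01^8$ nor $10^8$ is mapped by $\pi_I$ to a point at distance $\gtrsim1$ from the overlap $[1-\lambda,\lambda]$. These two patterns can occur in $\bz$ only at the start of some $w_i$, and in $w_i'$ only at its start.

Let $\pi(\omega)\in Q(z,2^{-\ell})$. By \eqref{eq:ssc}, $\omega$ agrees with $\bz$ up to position $\ell-O(1)$. Since $\lambda^{\tau\ell}2^\ell\to\infty$, it can leave $\bz$ before position $\tau\ell$ only at the start of some $w_i$, necessarily with $\ell_i\ge\ell-O(1)$. At most one $i$ is possible. For the same reason, $\omega$ must then follow $w_i'$ up to position $\tau\ell-O(1)$. So the square meets $O(1)$ cylinders of level $\lceil\tau\ell\rceil$. As $h$ is bounded, its measure is $\lesssim2^{-\ell-(1-a)\tau\ell}$. Hence $d(z)=1+(1-a)\tau$, and (2) follows from Theorem \ref{thm:main}.\qed

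\begin{thebibliography}{99}\small

\bibitem{BR} B. B\'ar\'any and M. Rams. Shrinking targets on Bedford--McMullen carpets. \emph{Proc. Lond. Math. Soc. (3)}, 117:951--995, 2018.

\bibitem{BT} B. B\'ar\'any and S. Troscheit. Dynamically defined subsets of generic self-affine sets. \emph{Nonlinearity}, 35:4986--5013, 2022.

\bibitem{Bou} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.}, 112:193--236, 2010.

\bibitem{BV} E. Breuillard and P. Varj\'u. Entropy of Bernoulli convolutions and uniform exponential growth of linear groups. \emph{J. Anal. Math.}, 140:443--481, 2020.

\bibitem{EK} P. Erd\H os and V. Komornik. Developments in non-integer bases. \emph{Acta Math. Hungar.}, 79:57--83, 1998.

\bibitem{FS} D.-J. Feng and N. Sidorov. Growth rate for beta-expansions. \emph{Monatsh. Math.}, 162:41--60, 2011.

\bibitem{Gar} A. M. Garsia. Arithmetic properties of Bernoulli convolutions. \emph{Trans. Amer. Math. Soc.}, 102:409--432, 1962.

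\bibitem{HS} K. G. Hare and N. Sidorov. A lower bound for Garsia's entropy for certain Bernoulli convolutions. \emph{LMS J. Comput. Math.}, 13:130--143, 2010.

\bibitem{He} W. He. Orthogonal projections of discretized sets. \emph{J. Fractal Geom.}, 7:271--317, 2020.

\bibitem{HV} R. Hill and S. Velani. The ergodic theory of shrinking targets. \emph{Invent. Math.}, 119:175--198, 1995.

\bibitem{Hoc} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math. (2)}, 180:773--822, 2014.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li. Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory. arXiv:2610.19546, 2026.

\bibitem{JK} T. Jordan and H. Koivusalo. Hausdorff dimension of shrinking targets on Przytycki--Urba\'nski fractals. arXiv:2504.17498, 2025.

\bibitem{KR} H. Koivusalo and F. A. Ram\'irez. Recurrence to shrinking targets on typical self-affine fractals. \emph{Proc. Edinb. Math. Soc. (2)}, 61:387--400, 2018.

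\bibitem{PSc} Y. Peres and W. Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.}, 102:193--251, 2000.

\bibitem{PSo} Y. Peres and B. Solomyak. Absolute continuity of Bernoulli convolutions, a simple proof. \emph{Math. Res. Lett.}, 3:231--239, 1996.

\bibitem{PU} F. Przytycki and M. Urba\'nski. On the Hausdorff dimension of some fractal sets. \emph{Studia Math.}, 93:155--186, 1989.

\bibitem{Shm} P. Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math. (2)}, 189:319--391, 2019.

\bibitem{SS} P. Shmerkin and B. Solomyak. Absolute continuity of self-similar measures, their projections and convolutions. \emph{Trans. Amer. Math. Soc.}, 368:5125--5151, 2016.

\bibitem{Sid} N. Sidorov. Expansions in non-integer bases: lower, middle and top orders. \emph{J. Number Theory}, 129:741--754, 2009.

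\bibitem{Sol} B. Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H os problem). \emph{Ann. of Math. (2)}, 142:611--625, 1995.

\bibitem{Var} P. Varj\'u. On the dimension of Bernoulli convolutions for all transcendental parameters. \emph{Ann. of Math. (2)}, 189:1001--1011, 2019.

\bibitem{Zahl} J. Zahl. On maximal functions associated to families of curves in the plane. arXiv:2307.05894.

\end{thebibliography}

\end{document}
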